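\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Relatively free groups, their relations and multiplicators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we (1) construct a variety of groups whose non-cyclic free groups of finite rank are not finitely presented but have finitely generated Schur multiplicators, which answers G.~Baumslag's Problem 4.11 of the Kourovka Notebook in the negative; (2) obtain continuum many such groups of every rank $m\ge2$; (3) prove that the multiplicators are infinitely generated in every proper variety containing a wreath product $C_p\wr\Z$; and (4) deduce that the answer to Baumslag's question is affirmative for solvable and for residually finite groups.
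\end{abstract}

{\bf Key words:} variety of groups, relatively free group, Schur multiplicator, finite presentation, wreath product, Burnside group.

\medskip

{\bf AMS Mathematical Subject Classification:} 20E10, 20F05, 20J05, 20E22, 20F50.

\section{Introduction}

A {\it variety} is the class of all groups satisfying a given set of laws; it is {\it proper} if some group does not belong to it. For a variety $\fV$ and a group $A$, the {\it verbal subgroup} $\fV(A)$ is the least normal subgroup of $A$ whose factor group lies in $\fV$. If $F$ is a free group of rank $m$ and $V=\fV(F)$, then $F/V$ is the free group of rank $m$ in $\fV$, and groups of this form are called {\it relatively free}. The {\it multiplicator} of $F/V$ is its second integral homology group, given by Hopf's formula
$$H_2(F/V)=(V\cap F')/[V,F].$$
It is finitely generated whenever $F/V$ is finitely presented. The same is true under the weaker assumption that $F/V$ has {\it type} $FP_2$, which means for finite $m$ that $V/V'$ is a finitely generated $\Z F$-module.

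For general groups the converse fails: G.~Baumslag \cite{B71} found a finitely generated, infinitely related group with trivial multiplicator, and there are even metabelian examples \cite{BS}. For relatively free groups, however, infinitely many relations are usually visible in the multiplicator. For instance, the multiplicators of non-cyclic free Burnside groups of large odd exponent have infinite rank \cite{AO}; see also \cite{BST} for the groups $F/\gamma_c(R)$. In 1973 Baumslag asked whether this always happens (\cite{K}, Problem 4.11):

\begin{quote}
If the free group of rank $2$ in a variety is not finitely presented, must its multiplicator be infinitely generated?
\end{quote}

The question is listed as unsolved in the 2026 edition of \cite{K}. We show that the answer is negative.

We need two standard operations on varieties \cite{N}. The {\it product} $\fU\fV$ and the {\it commutator} $[\fV,\fU]$ are the varieties whose verbal subgroups in a group $A$ are $\fU(\fV(A))$ and $[\fV(A),\fU(A)]$, respectively. We write $\fX_0$ for the variety generated by the finite groups of a variety $\fX$. As usual, $\fB_e$ and $\fA_e$ consist of all groups and of all abelian groups of exponent dividing $e$.

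\begin{theorem}\label{main}
Let $\fX$ be a variety of finite exponent, $\fL$ a nontrivial locally finite variety, and $G$ the free group of finite rank $m\ge2$ in the variety
$$\fW=[\fL\fX,\;\fL\fX_0].$$

(1) The multiplicators of $G$ and of all its subgroups of finite index are finitely generated.

(2) If the free group of rank $m$ in $\fX$ is infinite, then $G$ is not finitely presented. Moreover, it is not of type $FP_2$.
\end{theorem}

One can take $\fX=\fB_{673}$ and $\fL=\fA_2$. In this case the only deep results used are the Novikov--Adian theorem and Kostrikin's theorem on finite groups of prime exponent.

\begin{coro}\label{answer}
There is a proper variety in which every free group of finite rank $m\ge 2$ is infinitely presented and has finitely generated multiplicator. Every variety of finite exponent is contained in such a variety.
\end{coro}

The examples remember the variety $\fL$, and so there are many of them.

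\begin{theorem}\label{many}
Fix $\fX$ and $m$ as in Theorem \ref{main} (2). Then different varieties $\fL$ give non-isomorphic groups $G$. Consequently, for every $m\ge2$ there are continuum many relatively free groups of rank $m$ that are not of type $FP_2$ and have finitely generated multiplicators. All but countably many of them are not recursively presented.
\end{theorem}

Periodic groups play an essential part in the construction. In contrast with the second statement of Corollary \ref{answer}, a single metabelian group in a proper variety can force the multiplicators to be large. Below, $C_p$ is the cyclic group of order $p$.

\begin{theorem}\label{wr}
Suppose that a proper variety contains $C_p\wr\Z$ for some prime $p$. Then the multiplicator of each of its free groups of finite rank $m\ge2$ maps onto an infinite elementary abelian $p$-group.
\end{theorem}

Together with the dichotomy of Groves \cite{G} and Burns--Medvedev \cite{BM}, this gives an affirmative answer to Baumslag's question in the classical classes of groups.

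\begin{coro}\label{sol}
Let $G$ be a relatively free group of finite rank $m\ge2$ that is not absolutely free. If $G$ is solvable or residually finite, then the following conditions are equivalent: (a) $G$ is finitely presented; (b) the multiplicator of $G$ is finitely generated; (c) $G$ is virtually nilpotent.
\end{coro}

The solvable case is close to Wilson's results on finitely presented solvable pro-$p$ groups \cite{W} and may be known to specialists. Theorem \ref{wr} needs no solvability assumption, and its proof is elementary.

Our method for exhibiting infinitely many relations comes from Olshanskii's paper \cite{O}. Theorem 1.1 there states that if $H$ is a normal subgroup of infinite index in a free group $F$, then the normal closure in $H$ of a finite set contains no nontrivial normal subgroup of $F$. To prove it, Olshanskii passes to the first term of a central series of $H$ where the subgroup in question is visible, and applies Shmelkin's embedding \cite{Sh}. After that a finite set involves only finitely many letters, the infinite group $F/H$ moves these letters far away, and endomorphisms killing letters give a contradiction.

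In Section \ref{emb}, we adapt this argument to normal closures in the whole of $F$. The resulting Lemma \ref{fp} belongs to a known circle of facts about presentations of wreath products and of the groups $F/\fL(H)$; compare \cite{B61} and \cite{Sh}. Its advantage for us is that it applies to every nontrivial verbal subgroup lying deep enough in $H$.

This leaves us free to choose the verbal subgroup so as to make the multiplicator small, which is done in Section \ref{uce}. Killing a multiplicator by a universal central extension is a classical device \cite{M}. The new point is that, by the solution of the restricted Burnside problem, it can be applied to a perfect {\it verbal} subgroup of finite index, so that the resulting group is again relatively free.

Theorem \ref{many} is proved in Section \ref{num} by a second application of distant letters. In Section \ref{met}, we combine the other ingredient of Olshanskii's argument, the first visible term of a central series, with endomorphisms of $F$, and prove Theorem \ref{wr}.

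\section{Shmelkin's embedding and distant letters}\label{emb}

In this section $F$ is the free group with basis $x_1,\dots,x_m$, where $m\ge2$, $H$ is a nontrivial normal subgroup of $F$, and $Q=F/H$. The image of $f\in F$ in $Q$ is denoted by $\bar f$.

Let $E$ be the free group with basis $\{y_{i,a}\mid 1\le i\le m,\ a\in Q\}$. We call $a$ the {\it position} of the letter $y_{i,a}$. The group $Q$ acts on $E$ by the rule ${}^g y_{i,a}=y_{i,ga}$, and we form the semidirect product $E\rtimes Q$, in which $geg^{-1}={}^ge$. Define a homomorphism
$$\mu:F\to E\rtimes Q,\qquad \mu(x_i)=y_{i,1}\bar x_i .$$
For $f\in F$ we have $\mu(f)=e\bar f$ with $e\in E$. Hence $\mu(H)\le E$, and for every $h\in H$,
\begin{equation}\label{conj}
\mu(fhf^{-1})=e\cdot{}^{\bar f}\mu(h)\cdot e^{-1}.
\end{equation}

We use Shmelkin's embedding theorem \cite{Sh} in the following form, and include the short proof.

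\begin{lemma}\label{shm}
For any variety $\fL$ and $h\in H$, we have $\mu(h)\in\fL(E)$ if and only if $h\in \fL(H)$.
\end{lemma}

\proof Choose a preimage $t_a\in F$ of every $a\in Q$, with $t_1=1$, and define a homomorphism $\nu:E\to H$ by
$\nu(y_{i,a})=t_a\,x_i\,t_{a\bar x_i}^{-1}$.
Induction on the length of $f$ shows that $\nu(e)=ft_{\bar f}^{-1}$ if $\mu(f)=e\bar f$. In particular, $\nu(\mu(h))=h$ for $h\in H$. It remains to note that $\mu$ maps $\fL(H)$ into $\fL(E)$ and $\nu$ maps $\fL(E)$ into $\fL(H)$.
\endproof

For a prime $q$, we have $\fA_q(E)=E'E^q$. This subgroup consists of the words in which every letter has exponent sum divisible by $q$. The normal closure of a set $S$ in $F$ is denoted by $\la S\ra^F$.

\begin{lemma}\label{fp}
Assume that $Q$ is infinite, $q$ is a prime, and $W$ is a nontrivial verbal subgroup of $F$ contained in $H'H^q$. Then $F/W$ is not of type $FP_2$.
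\end{lemma}

\proof Suppose, on the contrary, that $W=\la S\ra^F W'$ for a finite set $S\subset W$.

Since $H$ is a nontrivial free group, there is an element $h\in H\setminus H'H^q$. By Lemma \ref{shm}, some letter $y_{i,a}$ has exponent sum prime to $q$ in the word $\mu(h)$. Let $J\subset Q$ be the finite set of the positions of all letters occurring in $\mu(h)$ and in the words $\mu(s)$, $s\in S$. Thus $a\in J$.

As $Q$ is infinite, we can choose $b_1,b_2,b_3\in Q$, one after another, so that $b_j^{-1}b_k\notin J^{-1}J$ for $j\ne k$. Then
\begin{equation}\label{far}
\mbox{no set $gJ$, where $g\in Q$, contains more than one of $b_1,b_2,b_3$.}
\end{equation}
Let $D=\la d_1\ra*\la d_2\ra*\la d_3\ra$ be the free product of three cyclic groups of order $q$. Define $\alpha:E\to D$ by sending the letter $z_j=y_{i,b_j}$ to $d_j$ for $j=1,2,3$ and killing all other letters. We shall examine the homomorphism
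$$\theta:H\to D,\qquad \theta(u)=\alpha(\mu(u)).$$

Let $s\in S$ and $g\in Q$. By (\ref{far}), the word ${}^g\mu(s)$ involves at most one of $z_1,z_2,z_3$. It lies in $E'E^q$, because $s\in H'H^q$. So $\alpha({}^g\mu(s))=1$. Formula (\ref{conj}) now shows that $\theta$ is trivial on $\la S\ra^F$, and therefore $\theta(W)=\theta(W)'$. In particular, $\theta(W)$ is a perfect subgroup of $D'$. But $D'$ is free by the Kurosh subgroup theorem, and so $\theta(W)=1$. It follows that $\theta(H)$ is a homomorphic image of a subgroup of $F/W$. Since $W$ is a nontrivial verbal subgroup, $\theta(H)$ satisfies a nontrivial law.

Now put $g_j=b_ja^{-1}$. The letter $z_j$ has exponent sum prime to $q$ in the word ${}^{g_j}\mu(h)$, and by (\ref{far}) the letters $z_k$ with $k\ne j$ do not occur in this word. Hence $\alpha({}^{g_j}\mu(h))$ generates $\la d_j\ra$. Applying (\ref{conj}) to a preimage $f$ of $g_j$, we see that $\theta(H)$ contains a conjugate of $\la d_j\ra$ for each $j=1,2,3$. By the Kurosh theorem, $\theta(H)$ is then a free product of at least three nontrivial groups. Such a product has a non-abelian free subgroup and satisfies no nontrivial law. This contradiction proves the lemma.
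\endproof

\begin{lemma}\label{cent}
Let $\fL$ be a variety and $h\in H\setminus\fL(H)$. Then the elements of $F$ that commute with $h$ modulo $\fL(H)$ have only finitely many images in $Q$.
\end{lemma}

\proof Let $J$ be the set of the positions of the letters of $w=\mu(h)$. Suppose that $f$ commutes with $h$ modulo $\fL(H)$, and put $g=\bar f$. By (\ref{conj}), there is $e\in E$ such that
\begin{equation}\label{cong}
w\equiv e\cdot{}^gw\cdot e^{-1}\pmod{\fL(E)}.
\end{equation}
Assume that $gJ\cap J=\emptyset$. Consider the endomorphism of $E$ that kills the letters with positions in $gJ$ and fixes the other letters. It fixes $w$, kills ${}^gw$, and maps $\fL(E)$ into itself. Applying it to (\ref{cong}), we get $w\in\fL(E)$, contrary to Lemma \ref{shm}. Therefore $g$ belongs to the finite set $JJ^{-1}$.
\endproof

\section{A verbal central extension; Theorem \ref{main}}\label{uce}

Let $\fX$, $\fL$, $\fW$ and $m$ be as in Theorem \ref{main}, and let $F$ be free of rank $m$. In this section and the next one we use the notation
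$$H=\fX(F),\qquad K=\fX_0(F),\qquad V=\fL(H),\qquad U=\fL(K),\qquad W=[V,U].$$
All these subgroups are verbal in $F$, and $G=F/W$. Since $\fX_0\subseteq\fX$, we have $H\le K$ and $V\le U$. Hence
$$V'\le W\le V\cap U'.$$
The varieties $\fX$ and $\fL$ have finite exponents, so $V$ is a nontrivial normal subgroup of $F$. Such a subgroup is non-abelian, and therefore $W\ne1$.

We shall use the solution of the restricted Burnside problem: {\it for all $m$ and $e$, the orders of the finite $m$-generator groups of exponent dividing $e$ are bounded.} For prime $e$ this is Kostrikin's theorem \cite{Ko}. The general case follows from Zelmanov's theorem \cite{Z1,Z2}, the Hall--Higman reduction \cite{HH} and the classification of finite simple groups.

\begin{lemma}\label{res}
The subgroup $U$ has finite index in $F$, the group $U/V$ has no proper subgroups of finite index, and $U=VU'$.
\end{lemma}

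\proof By the definition of $\fX_0$, the subgroup $K$ is the intersection of all normal subgroups of finite index in $F$ that contain $H$. Their indices are bounded, so there are finitely many of them, and $K$ has finite index. Then $K$ is finitely generated. As $\fL$ is locally finite, $K/U$ is finite too.

Let $N$ be a normal subgroup of finite index in $F$ containing $V$. Then $NH$ contains $K$. The group $NH/N$ is a homomorphic image of $H/V$, so it belongs to $\fL$, and so does its subgroup $NK/N$. Hence $U=\fL(K)\le N$. A subgroup of finite index in $U$ containing $V$ has finite index in $F$, and its core in $F$ is such an $N$. This proves the second statement.

Finally, $U/VU'$ is a finitely generated abelian group without proper subgroups of finite index. Thus it is trivial.
\endproof

\begin{lemma}\label{P}
The normal subgroup $P=U'/W$ of $G$ has the following properties:
\begin{enumerate}
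\item[\rm(a)] $H_1(P)=H_2(P)=0$;
\item[\rm(b)] $G/P$ is finitely generated and virtually abelian;
\item[\rm(c)] $P$ is the intersection of all subgroups of finite index in $G$.
\end{enumerate}
\end{lemma}

\proof (a) We quote two standard facts from \cite{M}, \S5. If $U$ is a free group and its factor group $U/V$ is perfect, then the natural map $U'/[V,U]\to U/V$ is the universal central extension of $U/V$. The universal central extension of a perfect group is perfect and has trivial multiplicator. Both facts apply here by Lemma \ref{res}.

(b) The group $G/P=F/U'$ has the abelian subgroup $U/U'$ of finite index.

(c) Let $Z$ be the kernel of the map $P\to U/V$; it is central in $P$. If $N$ is a normal subgroup of finite index in $P$, then $P/NZ$ is a finite homomorphic image of $U/V$. So $P=NZ$ by Lemma \ref{res}, and $P/N$ is abelian. As $P$ is perfect, $N=P$. Thus $P$ has no proper subgroups of finite index, and it lies in every subgroup of finite index in $G$. On the other hand, $G/P$ is residually finite by (b).
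\endproof

{\bf Proof of Theorem \ref{main}.} {\bf Part} (1). Let $A$ be a subgroup of finite index in $G$. It contains $P$ by Lemma \ref{P} (c). Consider the Lyndon--Hochschild--Serre spectral sequence
$$E^2_{ij}=H_i(A/P,H_j(P))\ \Longrightarrow\ H_{i+j}(A)$$
(see \cite{Br}, VII.6). Its rows $j=1$ and $j=2$ vanish by Lemma \ref{P} (a), whence
$$H_2(A)\cong H_2(A/P).$$
The group $A/P$ is finitely generated and virtually abelian. So it is finitely presented, and its multiplicator is finitely generated.

\medskip

{\bf Part} (2). Being nontrivial and locally finite, $\fL$ contains $\fA_q$ for some prime $q$. Hence
$$1\ne W\le V=\fL(H)\le H'H^q.$$
The group $F/H$ is infinite by assumption. By Lemma \ref{fp}, the group $G=F/W$ is not of type $FP_2$, and so it is not finitely presented. $\Box$

\medskip

{\bf Proof of Corollary \ref{answer}.} The free groups of rank at least $2$ in $\fB_n$ are infinite for every odd $n\ge665$ (see \cite{A}), in particular for the prime $n=673$. Therefore they are infinite in $\fB_{673e}$ for every $e\ge1$. Apply Theorem \ref{main} to $\fX=\fB_{673e}$ and $\fL=\fA_2$. The resulting variety $\fW$ is proper, since $W\ne1$, and $\fW\supseteq\fL\fX\supseteq\fB_e$. $\Box$

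\begin{rem}
For the group $G$ itself, part (1) can be checked without homological algebra. The group $W/[W,U]$ is central in $U/[W,U]$, so the map
$$\beta:V\times U\to W/[W,U],\qquad \beta(v,u)=[v,u]\,[W,U],$$
is a homomorphism in each argument, and its values generate $W/[W,U]$. It depends only on the image of $u$ in $U/U'$. Since $U=VU'$, it suffices to take $u\in V$. But $\beta(v,u)=\beta(u,v)^{-1}$ for $u,v\in V$, so these values depend only on the images of both arguments in the finitely generated group $U/U'$. Hence $W/[W,U]$ is finitely generated, and so is its factor group $W/[W,F]=H_2(G)$.
\end{rem}

\begin{rem}
For a fixed rank, the example with $\fX=\fB_{673}$ and $\fL=\fA_2$ can be defined by a single law. Indeed, $V$ is the verbal subgroup defined by the two words $v_1=x^{1346}$ and $v_2=[x^{673},y^{673}]$. The subgroup $U$ is verbal and is generated by finitely many words $u_1,\dots,u_r$. So $W$ is the verbal subgroup defined by the commutators $[v_i,u_j]$, where $v_i$ and $u_j$ are written in disjoint sets of variables. Finitely many laws are equivalent to one.
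\end{rem}

\section{The number of examples}\label{num}

{\bf Proof of Theorem \ref{many}.} The subgroup $H=\fX(F)$ is now fixed, and $Q=F/H$ is infinite. We shall recover $\fL$ from the isomorphism type of $G$ in four steps.

First, $W$ is the set of all words in $x_1,\dots,x_m$ that are laws of $G$. So $G$ determines $W$.

Second, by Lemma \ref{P} (c), $U'$ is the intersection of the subgroups of finite index in $F$ containing $W$. So $W$ determines $U'$.

Third, we claim that
\begin{equation}\label{V}
V=\{h\in H\mid [h,u]\in W\mbox{ for all } u\in U'\}.
\end{equation}
The left-hand side is contained in the right-hand side, because $W=[V,U]$. Conversely, let $h$ belong to the right-hand side. As $W\le V$, it commutes with all elements of $U'$ modulo $V=\fL(H)$. Since $U=VU'$ and $V\le H$, the subgroups $U'$ and $U$ have the same image in $Q$. This image has finite index in $Q$, and so it is infinite. Lemma \ref{cent} gives $h\in V$, and (\ref{V}) is proved.

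Finally, $H$ is a nontrivial normal subgroup of infinite index in $F$, and hence a free group of infinite rank. So its verbal subgroup $V=\fL(H)$ determines the variety $\fL$.

There are continuum many solvable varieties of finite exponent (Olshanskii \cite{O70}, Vaughan-Lee \cite{VL}), and these varieties are locally finite. Taking them for $\fL$, with $\fX=\fB_{673}$, we obtain continuum many pairwise non-isomorphic groups to which both parts of Theorem \ref{main} apply. The last assertion holds because there are only countably many finitely generated recursively presented groups. $\Box$

\section{Varieties containing $C_p\wr\Z$}\label{met}

{\bf Proof of Theorem \ref{wr}.} Denote the given variety by $\fW$. Its free group of rank $2$ is a retract of its free group of rank $m$, so the multiplicator of the latter maps onto the multiplicator of the former. Thus we may assume that $m=2$.

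Let $F$ be free with basis $x,t$, and put $W=\fW(F)$. We have $W\ne1$, because $\fW$ is proper and $F$ contains free groups of all finite ranks. The normal closure $H$ of $x$ in $F$ is freely generated by the elements $y_i=t^ixt^{-i}$, $i\in\Z$, and $F/H'H^p\cong C_p\wr\Z$. Hence $W\le H'H^p$. Also $W\le F'$, since $\Z\times\Z\in\fW$. Therefore
$$H_2(F/W)=W/[W,F].$$

Consider the Magnus map $y_i\mapsto1+Y_i$ from $H$ to the group of units of the ring of power series over $\mathbb F_p$ in non-commuting variables $Y_i$. It is injective. Indeed, let $y_{i_1}^{k_1}\cdots y_{i_r}^{k_r}$ be a nonempty word in which adjacent subscripts are distinct, and write $k_j=p^{n_j}l_j$ with $l_j$ prime to $p$. Then the monomial $Y_{i_1}^{p^{n_1}}\cdots Y_{i_r}^{p^{n_r}}$ occurs in its image with the nonzero coefficient $l_1\cdots l_r$.

Let $c$ be the least positive degree in which the series of some element of $W$ has a nonzero homogeneous component. The linear component of the series of a word records its exponent sums modulo $p$, and so $c\ge2$. For $w\in W$, denote by $\lambda(w)$ the component of degree $c$. We regard it as an element of the commutative domain
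$$R=\mathbb F_p[s_1^{\pm1},\dots,s_c^{\pm1}]$$
by identifying the monomial $Y_{i_1}\cdots Y_{i_c}$ with $s_1^{i_1}\cdots s_c^{i_c}$. Put $\sigma=s_1\cdots s_c$. The minimality of $c$ implies that for $w,w'\in W$ and $h\in H$,
\begin{equation}\label{lam}
\lambda(ww')=\lambda(w)+\lambda(w'),\qquad \lambda(hwh^{-1})=\lambda(w),\qquad \lambda(twt^{-1})=\sigma\lambda(w).
\end{equation}
Hence $L=\lambda(W)$ is a nonzero submodule of $R$ over the principal ideal domain $\Lambda=\mathbb F_p[\sigma^{\pm1}]$. The module $R$ is free over $\Lambda$, a basis being formed by the monomials with $i_c=0$. So $L$ is a free $\Lambda$-module as well.

We claim that $L$ has infinite rank. Grade $R$ by assigning the {\it weight} $i_1-i_2$ to the monomial $s_1^{i_1}\cdots s_c^{i_c}$; here we use that $c\ge2$. The weight of $\sigma$ is $0$. If $L$ were finitely generated over $\Lambda$, then the weights of the monomials occurring in its elements would be bounded.

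For $k\ge1$, let $\varphi_k$ be the endomorphism of $F$ given by $t\mapsto t$ and $x\mapsto xt^kxt^{-k}$. It maps $y_i$ to $y_iy_{i+k}$, and it maps $W$ into $W$, since $W$ is verbal. On power series it acts by the substitution $Y_i\mapsto Y_i+Y_{i+k}+Y_iY_{i+k}$. Only the linear part of this substitution affects the component of lowest positive degree, whence
$$\lambda(\varphi_k(w))=(1+s_1^k)\cdots(1+s_c^k)\,\lambda(w).$$
Fix $w\in W$ with $\lambda(w)\ne0$, and let $d$ be the largest weight occurring in $\lambda(w)$. The largest weight in the product $(1+s_1^k)\cdots(1+s_c^k)$ is $k$. As $R$ is a domain, the largest weight in $\lambda(\varphi_k(w))\in L$ is $d+k$. Since $k$ is arbitrary, the claim follows.

Thus $L/(\sigma-1)L$ is an infinite-dimensional vector space over $\mathbb F_p$. By (\ref{lam}), we have $\lambda([W,F])\subseteq(\sigma-1)L$. So $\lambda$ induces a homomorphism of $W/[W,F]$ onto this space. $\Box$

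\medskip

{\bf Proof of Corollary \ref{sol}.} The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (b) hold for all finitely generated groups.

Assume (b), and let $\fW$ be the variety generated by $G$. It is proper, and $G$ is its free group of rank $m$. By Theorem \ref{wr}, $\fW$ contains none of the groups $C_p\wr\Z$. We use the following theorem of Burns and Medvedev \cite{BM}, which goes back to Groves \cite{G} in the solvable case: {\it if a law fails in $C_p\wr\Z$ for every prime $p$, then every finitely generated solvable or residually finite group satisfying this law is virtually nilpotent.} So it suffices to find one law of $\fW$ that fails in all these wreath products.

The group $\Z\wr\Z$ maps onto $C_2\wr\Z$, so some law $w_0$ of $\fW$ has a nontrivial value in $\Z\wr\Z$. This value remains nontrivial in $C_p\wr\Z$ for all but finitely many primes $p$. For each of the remaining primes, choose a law of $\fW$ that fails in $C_p\wr\Z$. The product of these laws and $w_0$, written in pairwise disjoint sets of variables, is the required law. $\Box$

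\begin{rem}
The multiplicator of the group $G=F/W$ in Theorem \ref{main} is finitely generated but infinite. Indeed, $1\ne W\le F'$. If $c$ is the largest integer with $W\le\gamma_c(F)$, then $W/[W,F]$ maps onto a nontrivial subgroup of the torsion-free group $\gamma_c(F)/\gamma_{c+1}(F)$. The same argument applies to every proper variety containing $\Z$. We do not know whether an infinitely presented relatively free group of finite rank can have a finite multiplicator; such a group would have to be of finite exponent.
\end{rem}

\end{document}
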